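\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\dss}{\delta^{\mathrm{ss}}}
\newcommand{\dsym}{\delta^{\mathrm{sym}}}
\newcommand{\Veff}{V_{\mathrm{eff}}}
\newcommand{\git}{/\!\!/}
\newcommand{\pf}{\noindent\textit{Proof.} }

\title{K\"ahler--Einstein metrics on symplectic quotients of products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

We ask here whether a symplectic quotient of a K\"ahler--Einstein manifold is again K\"ahler--Einstein. We shall show that it is for the spaces of configurations of many points modulo automorphisms.

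Let $M$ be a Fano manifold of dimension $n$, and set $L=-K_M$. Let a compact connected Lie group $G$ of dimension $g$ act on $M$ effectively and holomorphically, and let $\tilde G$ be its complexification. The action lifts canonically to $L$. An invariant K\"ahler form $\Omega\in c_1(L)$ therefore comes with a preferred moment map $\Phi:M\to\mathfrak g^*$.

Assume for the moment that $G$ acts freely on $\Phi^{-1}(0)$. Then $M_0=\Phi^{-1}(0)/G$ is a Fano manifold with a reduced K\"ahler form $\Omega_0$, and the invariant sections of $kL$ are the sections of $-kK_{M_0}$ \cite{gs}. Paoletti \cite{p} compared the two Szeg\"o kernels. Along $\Phi^{-1}(0)$, the leading term of the invariant one is a constant multiple of $k^{n-g/2}/\Veff$, where the effective potential $\Veff$ is the volume of the orbits. Thus the identification can be asymptotically conformal only if $\Veff$ is constant (see \cite{hk}, \cite{mz} for later developments). The same function obstructs the Einstein equation. Indeed, if $\mathrm{Ric}\,\Omega=2\pi\Omega$, a formula of Futaki \cite{fut} gives
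$$
\mathrm{Ric}\,\Omega_0=2\pi\Omega_0+i\partial\bar\partial\log \Veff^2 .
$$

Since $\Veff$ is seldom constant, one would like to know whether the defect can be removed by changing the metric of the quotient. In other words, does $-K_{M_0}$ carry a positive metric whose Szeg\"o kernel, formed with the volume form defined by the metric itself, has constant leading density? This is the K\"ahler--Einstein problem for $M_0$. The quotients are always of Fano type \cite{bglm}, but they need not be Einstein. For example, reducing $\mathbb P^2$ by the circle with weights $(1,2,-3)$ gives a sphere with cone points of orders $4$ and $5$.

The quotients that we consider are those for the diagonal action,
$$
Y_m=M^m\git\tilde G .
$$
For projective spaces and Grassmannians, these are the first examples of geometric invariant theory (\cite{mfk}, Chapters 3 and 4). They are usually singular. A few small ones are known to be K\"ahler--Einstein, such as the quintic del Pezzo surface \cite{t} and the Segre cubic \cite{lx}, which parametrize five and six points of $\mathbb P^1$. There are also results on products \cite{z1}, on passing from a torus quotient back to the variety \cite{s}, and on one important family of symplectic quotients, the moduli spaces of rank two bundles on curves \cite{r2}. Our main result holds for an arbitrary K\"ahler--Einstein Fano manifold.

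\begin{thm}\label{thm:main}
Let $M$ be a K\"ahler--Einstein Fano manifold, and let $\tilde G=\mathrm{Aut}^0(M)$. Then, for all sufficiently large $m$, the quotient $Y_m$ is a K-polystable Fano variety with klt singularities. In particular, it carries a K\"ahler--Einstein metric, smooth on its regular locus.
\end{thm}

Rational homogeneous manifolds are K\"ahler--Einstein, so we obtain:

\begin{cor}\label{cor:homog}
The conclusion holds for configurations of points in any rational homogeneous manifold. In particular, for fixed $r<N$ and large $m$, the moduli space $\mathrm{Gr}(r,N)^m\git \mathrm{PGL}_N$ is K\"ahler--Einstein. It is a manifold when $mr$ is prime to $N$.
\end{cor}

Theorem \ref{thm:main} comes from a comparison which does not require $M$ to be Einstein, nor $\tilde G$ to be the whole automorphism group. Let $A(v)$ be the log discrepancy of a divisorial valuation $v$ on a Fano variety, and $S(v)$ its expected vanishing order. The stability threshold is $\delta=\inf A/S$. We write $\dsym(Y_m)$ for the infimum over the valuations which are invariant under the symmetric group $\mathfrak S_m$.

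\begin{defn}
A subset $W\subseteq M$ is \textit{null} if there is a one-parameter subgroup of $\tilde G$ which destabilizes every point of $W$, that is, which contracts to zero the fibres of $K_M$ over $W$. We let $\dss\in(0,+\infty]$ be the infimum of $A(u)/S(u)$ over the divisorial valuations $u$ on $M$ whose centre is not null.
\end{defn}

\begin{thm}\label{thm:threshold}
Suppose that the Futaki invariant of $M$ vanishes on $\mathfrak g$. Then $Y_m$ is a klt Fano variety for large $m$, and
$$
\limsup_{m\to\infty}\delta(Y_m)\ \le\ \dss\ \le\ \liminf_{m\to\infty}\dsym(Y_m).
$$
Consequently $\min\{1,\delta(Y_m)\}\to\min\{1,\dss\}$. For large $m$, the variety $Y_m$ is K-polystable if $\dss>1$, and K-unstable if $\dss<1$.
\end{thm}

The hypothesis says that $\int_M\Phi\,\Omega^n=0$. It is automatic if $G$ is semisimple or if $M$ is K-semistable.

\begin{cor}\label{cor:converse}
If $M$ is K-semistable, then $\liminf\delta(Y_m)\ge1$ for every $G$. If $M$ is K-unstable and $G$ is semisimple, then $\delta(Y_m)\to\delta(M)<1$.
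\end{cor}

We obtain no explicit bound on $m$, and Theorem \ref{thm:threshold} does not decide the borderline case $\dss=1$. Its core is a large deviation estimate, whose exact form is Proposition \ref{prop:key}:

\bigskip
\noindent Key Result: \textit{If $w$ is a symmetric valuation on $M^m$ whose centre meets the semistable locus, then the proportion of sections vanishing along $w$ to an order appreciably larger than $A(w)/\dss$ is exponentially small in $m$.}

\bigskip
The invariant sections, on the other hand, account for a proportion $e^{-o(m)}$. So they cannot all lie in that tail.

To prove the Key Result we dominate the order of vanishing by a sum of $m$ independent random variables, and apply Hoeffding's inequality \cite{h}. The domination is a relative version of the use of basis divisors in Zhuang's product theorem \cite{z1}. The difficulty is that a few summands may be as large as the whole sum. We remove them beforehand, using the symmetry together with a convexity property of Hilbert functions of Macaulay type. Finally, we deduce that $\dss>1$ in the K\"ahler--Einstein case from the coercivity theorem of Darvas and Rubinstein \cite{dr}, testing it on measures concentrated near a divisor, in the spirit of \cite{bbj}.

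\section{Valuative and invariant theoretic preliminaries.}

By a valuation we mean either a positive integer multiple of $\ord_E$, for a prime divisor $E$ on some birational model, or the trivial valuation. The log discrepancy $A$ is extended by homogeneity. The restriction of a valuation to a finitely generated subfield is again one. If $H$ is a space of sections of a line bundle, $F_v^tH$ denotes the subspace where $v\ge t$.

Let $Y$ be a klt Fano variety, $L_Y=-K_Y$, and $v$ a nontrivial valuation. Set
$$
P_v(\tau)=\lim_{k}\frac{\dim F_v^{k\tau}H^0(Y,kL_Y)}{\dim H^0(Y,kL_Y)},\qquad
S(v)=\int_0^\infty P_v(\tau)\,d\tau .
$$
For $\tau\ge0$ we have $P_v(\tau)=\vol(L_Y-\tau v)/\vol(L_Y)$, the volume being computed on a model where $v$ is a divisor. The volume is continuous and log-concave, and it admits Fujita approximation (\cite{laz}, \S11.4). We shall also use the following results.

\begin{description}
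\item[i)] $Y$ is K-semistable if and only if $\delta(Y)\ge1$ \cite{f}, \cite{li}, \cite{bj}. It is K\"ahler--Einstein if it is K-polystable \cite{lxz}.
\item[ii)] If $\delta(Y)<1$, then $\delta(Y)$ is the infimum of $A/S$ over the $\mathrm{Aut}(Y)$-invariant valuations. If a finite group acts on $Y$ and $A>S$ for all nontrivial invariant valuations, then $Y$ is K-polystable (\cite{z2}, Theorems 1.1 and 1.2, with \cite{f}).
\item[iii)] Let $d_k=\dim H^0(M,kL)$. A $k$-basis divisor is a divisor of the form $(kd_k)^{-1}\sum_i\mathrm{div}(e_i)$, where $\{e_i\}$ is a basis of $H^0(M,kL)$. Given $\epsilon>0$, for all large $k$ we have $u(D)\le(1+\epsilon)S(u)$ for every valuation $u$ and every $k$-basis divisor $D$ \cite{bj}.
\item[iv)] There is $\alpha>0$ such that $(M,\alpha D)$ is klt for every effective $D\sim_{\mathbb Q}L$.
\end{description}

The next Lemma is an equivariant form of the usual tie-breaking argument.

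\begin{lem}\label{lem:tie}
Let a finite group act on a smooth variety, preserving a scheme-theoretic point $\zeta$ and a nonzero ideal $\mathfrak b$ which vanishes at $\zeta$. Then $\mathrm{lct}_\zeta(\mathfrak b)=A(w)/w(\mathfrak b)$ for an invariant valuation $w$ whose centre contains $\zeta$.
\end{lem}

\pf Take a projective equivariant log resolution $f$, on which distinct divisors in the same orbit are disjoint. Let $E_i$ be the divisors which are exceptional or lie in the support of $\mathfrak b$. After shrinking the variety, we may assume that all their images contain $\zeta$. Let $A_i=A(\ord_{E_i})$, $\beta_i=\ord_{E_i}\mathfrak b$ and $c=\min A_i/\beta_i$. Choose invariant rational numbers $f_i>0$ such that $-\sum f_iE_i$ is $f$-ample and $f_i/A_i$ takes different values on different orbits.

For small $\epsilon>0$, let $\epsilon'$ be maximal subject to $(1-\epsilon)c\beta_i+\epsilon'f_i\le A_i$ for all $i$. Equality then holds on a single orbit, and on this orbit $c\beta_i=A_i$. Apply the connectedness theorem (\cite{km}, Theorem 5.48) to the divisor
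$$
\sum_i\big((1-\epsilon)c\beta_i+\epsilon'f_i-A_i+1\big)E_i .
$$
It shows that the union of this orbit is connected near a fibre. So the orbit consists of one divisor. \qed

\bigskip

Fix $k_0$ such that $k_0L$ is very ample. Let $V=H^0(M,k_0L)$ and $\nu=\dim V$, so that $M$ is embedded in the space of lines of $V^*$. For $x\in M$ and a one-parameter subgroup $\lambda$, let $-\mu(x,\lambda)$ be the least weight of $\lambda$ occurring in a vector of $V^*$ over $x$. A point $(x_i)$ of $M^m$ is stable, respectively semistable, if $\sum_i\mu(x_i,\lambda)$ is positive, respectively nonnegative, for all nontrivial $\lambda$. A set $W$ is null if, for some $\lambda$, we have $\mu(\cdot,\lambda)<0$ on $W$. Thus nullity depends only on the linear span of $W$ in $V^*$. The null $r$-tuples form a constructible subset of $M^r$, and they are unstable.

At the source and at the sink of a nontrivial $\lambda$, its weight on $L$ is the sum of the normal weights, and these two sums have opposite signs. So $0$ is interior to the convex hull of the weights of $V$. For an invariant norm, there are therefore constants $c_1,c_2>0$ with
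\begin{equation}\label{eqn:mu}
\max_{x\in M}\mu(x,\lambda)\ge c_1\|\lambda\|,\qquad |\mu(x,\lambda)|\le c_2\|\lambda\| .
\end{equation}
Let $U_m\subseteq M^m$ be the open set of stable points with trivial stabilizer.

\begin{lem}\label{lem:general}
There is an integer $q$ with the following properties. For $m\ge q$, the complement of $U_m$ has codimension at least two. If $W\subseteq M$ is irreducible and not null, then a general point of $M^q\times W^r$ lies in $U_{q+r}$, for every $r\ge0$.
\end{lem}

\pf The tuples with nontrivial stabilizer have dimension at most $g+m(n-1)$. The function $\mu(\cdot,\lambda)$ is maximal off a hyperplane section of $M$. By (\ref{eqn:mu}), a tuple which is not stable has at least $c_1m/(c_1+c_2)$ of its points on a common hyperplane. Such tuples have codimension at least $c_1m/(c_1+c_2)-\nu$. This proves the first claim.

Among general points of $W$, fewer than $\nu$ lie on any hyperplane which does not contain $W$, and the same holds for $M$. Since $\max_W\mu(\cdot,\lambda)\ge0$ for all $\lambda$, a general point of $M^q\times W^r$ satisfies
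$$
\sum_i\mu(x_i,\lambda)\ge\big((q-\nu)c_1-2\nu c_2\big)\|\lambda\| ,
$$
which is positive for large $q$. \qed

\section{The quotient and its volume.}

From now on $m\ge q$, and $L$ also denotes the anticanonical bundle of any power of $M$. Set $R_k=H^0(M^m,kL)^{\tilde G}$, $Y=Y_m=\mathrm{Proj}\bigoplus_kR_k$ and $N=\dim Y=mn-g$. Let $\pi$ be the quotient map, defined on the semistable locus. The bundle $L$ descends to an ample $\mathbb Q$-line bundle $L_Y$, and $R_k=H^0(Y,kL_Y)$ for divisible $k$.

Over $\pi(U_m)$, the map $\pi$ is a principal bundle. An invariant volume form $\theta$ on $\tilde G$ trivializes its relative canonical bundle. By Lemma \ref{lem:general}, the complement of $\pi(U_m)$ contains no divisor. Hence $L_Y=-K_Y$.

\begin{lem}\label{lem:lift}
Let $v$ be a nontrivial valuation on $Y$. After replacing $v$ by a multiple, there is a $\tilde G$-invariant valuation $\tilde v$ on $M^m$ such that $A(\tilde v)=A(v)$ and $\tilde v=v$ on $R_k$ for divisible $k$. The semistable part of its centre maps onto the centre of $v$. In particular, $Y$ is klt.
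\end{lem}

\pf Let $v=\ord_E$, where $E$ is a divisor on a resolution $Y'\to Y$. The fibre product $Y'\times_Y(M^m)^{\mathrm{ss}}$ has good quotient $Y'$. So its main component surjects onto $Y'$, and the normalization of this component contains a divisor dominating $E$. Cutting by general hypersurfaces, we find a smooth variety $\Sigma$ of dimension $N$, a prime divisor $E_\Sigma\subset\Sigma$, and a map $z:\Sigma\to(M^m)^{\mathrm{ss}}$ with the following property: $\pi\circ z$ is generically finite and $\ord_{E_\Sigma}$ restricts to a multiple of $v$. Replace $v$ by this multiple. The action map $\varphi:\tilde G\times\Sigma\to M^m$ is generically finite, and we let $\tilde v$ be the restriction of $\ord_{\tilde G\times E_\Sigma}$.

Only the equality of log discrepancies needs a proof. Choose $s\in R_k$ not vanishing on the centre of $v$. Then $s^{-1}$ is a local generator of $kK_{M^m}$, and it descends to a local generator $\bar s^{-1}$ of $kK_Y$. We have
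$$
\varphi^*s^{-1}=\pm\,\theta^{k}\otimes(\pi\circ z)^*\bar s^{-1} .
$$
The order of the left hand side along $\tilde G\times E_\Sigma$ is $kA(\tilde v)-k$. That of the right hand side is $kA(v)-k$. \qed

\begin{lem}\label{lem:volume}
If $\int_M\Phi\,\Omega^n=0$, then $L_Y^N/N!\ge e^{-o(m)}(L^n/n!)^m$.
\end{lem}

\pf Give $M^m$ the normalized Liouville measure, and let $\Phi_m=\sum_i\Phi(x_i)$ be the moment map. Let $p_m(\xi)$ be the Gelfand--Leray volume of the part of $\Phi_m^{-1}(\xi)$ where $G$ acts freely. On the zero level, the Jacobian of $\Phi_m$ is a constant multiple of $\Veff$, so it cancels the volume of the orbits. Hence $p_m(0)\,(L^n/n!)^m$ is a fixed multiple of the symplectic volume of the free part of the quotient. The latter is at most $L_Y^N/N!$, because the reduced form is the curvature of a continuous semipositive metric on $L_Y$ \cite{sj}. So we need only show that $p_m(0)\ge e^{-o(m)}$.

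By Fubini's theorem,
\begin{equation}\label{eqn:fubini}
p_{m'+m''}(\xi)\ge\int_{M^{m''}}p_{m'}\big(\xi-\Phi_{m''}(y)\big)\,dy\ge (p_{m'}*p_{m''})(\xi).
\end{equation}
Since $U_q\neq\emptyset$, the zero level of $\Phi_q$ contains a free point. So $p_q$ is bounded below on a ball $|\xi|\le2\rho$. Convolving $l\ge2$ times, we get $p_{lq}\ge l^{-Cl}$ on the ball $|\xi|\le l\rho$. Take $l=\lfloor m^{2/3}\rfloor$. The variable $\Phi_{m-lq}$ has mean zero and variance $O(m)$, so it lies in this ball with probability at least $1/2$ for large $m$. The first inequality in (\ref{eqn:fubini}) now gives $p_m(0)\ge l^{-Cl}/2$. \qed

\section{Restricting a symmetric valuation.}

In this section and the next, $w$ is a nontrivial $\mathfrak S_m$-invariant valuation on $M^m$ whose centre $Z$ meets the semistable locus. For $0\le j\le m$, let $w_j$ be its restriction to the function field of the first $j$ factors. It is $\mathfrak S_j$-invariant. Set
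$$
a_j=A(w_j),\qquad b_j=a_j-a_{j-1},\qquad A=a_m=\sum_jb_j .
$$

\begin{lem}\label{lem:increasing}
$0\le b_1\le b_2\le\cdots\le b_m$.
\end{lem}

\pf Let $t,y_2,y_3,\ldots$ be coordinates at the generic point of the divisor of $w$, with $t$ a uniformizer. The forms $dt/t,dy_2,dy_3,\ldots$ span a lattice over the valuation ring. This defines an order $\mathrm{o}(\cdot)$ on rational differential forms of every degree. The corresponding lattice for a subfield is saturated in this one, because we are in characteristic zero.

Let $\omega_i$ be a local generator of the canonical bundle of the $i$-th factor, at the centre. It follows that $\mathrm{o}(\bigwedge_{i\in J}\omega_i)$ is the log discrepancy of the restriction of $w$ to the factors in $J$. By symmetry, it equals $a_{|J|}$. For decomposable forms one has the Hadamard--Koteljanskii inequality
$$
\mathrm{o}(\omega\wedge\omega'\wedge\omega'')+\mathrm{o}(\omega)\ge \mathrm{o}(\omega\wedge\omega')+\mathrm{o}(\omega\wedge\omega'').
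$$
Therefore $a_{j+1}+a_{j-1}\ge2a_j$. \qed

\bigskip

Fix $j\ge1$ and a divisible $k$. Let $B$ be a smooth model of $M^{j-1}$ on which the centre $Q$ of $w_{j-1}$ is a divisor. If $w_{j-1}$ is trivial, take $Q=B=M^{j-1}$. Let $\mathcal O$ be the local ring of $Q$, and $\kappa=\mathbb C(Q)$ its residue field. The centre of $w_j$ on $\mathrm{Spec}\,\mathcal O\times M$ is a point $\omega$ of the special fibre $M_\kappa$.

Let $D$ be an effective $\mathbb Q$-divisor on $\mathrm{Spec}\,\mathcal O\times M$ which does not contain this fibre, and let $\bar D$ be its restriction to it. The log discrepancy of $w_j$ for the pair $(B\times M,Q\times M)$ is $b_j$. So inversion of adjunction (\cite{km}, Theorem 5.50) gives
\begin{equation}\label{eqn:adjunction}
(M_\kappa,c\bar D)\ \text{klt at }\omega\quad\Longrightarrow\quad c\,w_j(D)\le b_j .
\end{equation}
When $w_{j-1}$ is trivial, (\ref{eqn:adjunction}) holds by definition.

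Write $V_k=H^0(M,kL)$, and let $\mathcal E^\tau\subseteq\kappa\otimes V_k$ be the image of $F_{w_j}^\tau(\mathcal O\otimes V_k)$. These $\kappa$-subspaces form a decreasing filtration. By (\ref{eqn:adjunction}) and iv), its jumps $\phi_1,\ldots,\phi_{d_k}$, counted with multiplicity, satisfy
\begin{equation}\label{eqn:range}
0\le\phi_i\le kb_j/\alpha .
\end{equation}

\begin{lem}\label{lem:domination}
For every finite dimensional space $H$ of sections of a line bundle on $M^{j-1}$, and every $t$,
$$
\dim F_{w_j}^t(H\otimes V_k)\le\sum_{i=1}^{d_k}\dim F_{w_{j-1}}^{t-\phi_i}H .
$$
\end{lem}

\pf Filter $H$, and hence $H\otimes V_k$, by $w_{j-1}$. After dividing by a function of valuation $\tau$, the graded piece $\mathrm{gr}^\tau H$ becomes a complex subspace of $\kappa$. The $\tau$-th graded piece of $F^t_{w_j}(H\otimes V_k)$ is then contained in $(\mathrm{gr}^\tau H\otimes V_k)\cap\mathcal E^{t-\tau}$. A $\kappa$-subspace of dimension $e$ projects injectively onto $e$ of the coordinates of a fixed basis of $V_k$. So this intersection has complex dimension at most
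$$
\dim\mathrm{gr}^\tau H\cdot\#\{i:\phi_i\ge t-\tau\} .
$$
Now sum over $\tau$. \qed

\bigskip

The next Lemma is the only point in the Key Result where semistability is used.

\begin{lem}\label{lem:mean}
Let $0<\delta'<\dss$. There are $r_0$ and $k_1$, depending only on $M$, $G$ and $\delta'$, such that for $j\le m-r_0$ and $k\ge k_1$
$$
\frac1{kd_k}\sum_i\phi_i\le\frac{b_j}{\delta'} .
$$
\end{lem}

\pf Let $D_0$ be a $k$-basis divisor on $M$. Each component of the non-klt locus of $(M,\delta'D_0)$ is the centre of a valuation $u$ with $A(u)\le\delta'u(D_0)$. If $k$ is large, iii) gives $A(u)<\dss S(u)$, so the component is null. The multiplier ideal of $\delta'D_0$, twisted by a fixed power of $L$, is globally generated (\cite{laz}, \S9.4). By B\'ezout's theorem, the number of components is therefore bounded by a constant $C_0$, independent of $k$ and $D_0$. Set $r_0=C_0\nu$.

Choose a basis of $\kappa\otimes V_k$ adapted to $\mathcal E^\bullet$, and lift it to elements $e_i\in\mathcal O\otimes V_k$ with $w_j(e_i)\ge\phi_i$. Let $D=(kd_k)^{-1}\sum_i\mathrm{div}(e_i)$. By (\ref{eqn:adjunction}), it is enough to show that $(M_\kappa,\delta'\bar D)$ is klt at $\omega$.

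Suppose that it is not. For general $y\in Q$, the specialization $\bar D_y$ is a $k$-basis divisor on $M$, and its non-klt locus for the coefficient $\delta'$ contains the fibre over $y$ of the closure of $\omega$. Let $Z'$ be the centre of $w$ on $B\times M^{m-j+1}$. It dominates both $Q$ and $Z$. By symmetry, each of its projections to $B\times M$ is the closure of $\omega$. So, for a general point $(y,x_j,\ldots,x_m)$ of $Z'$, all of $x_j,\ldots,x_m$ lie in the non-klt locus of $(M,\delta'\bar D_y)$. At least $\nu$ of them lie in a single component, and so they form a null tuple.

Since $Z$ is irreducible, one fixed set of $\nu$ indices gives a null tuple at a general point of $Z$. Since $Z$ is symmetric, every set of $\nu$ indices does. But the linear span of $x_1,\ldots,x_m$ is spanned by $\nu$ of these points. Thus a general point of $Z$ is null, hence unstable, a contradiction. \qed

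\section{Removing factors, and the tail estimate.}

Write $P_j=P_{w_j}$. If $w_j$ is trivial, then $P_j(\tau)$ is $1$ for $\tau\le0$ and $0$ for $\tau>0$. By Lemma \ref{lem:domination} and (\ref{eqn:range}), we have $P_j(\tau)=0$ for $\tau>A/\alpha$.

Suppose that $w_j$ is nontrivial, and fix $\tau>0$. Let $L_i$ be the pull-back of $L$ from the $i$-th factor. We let the degree in the last factor vary, and set
$$
f(y)=\frac{\vol(L_1+\cdots+L_{j-1}+yL_j-\tau w_j)}{\vol(L_1+\cdots+L_j)}\qquad(y>0).
$$
Thus $f(1)=P_j(\tau)$. The following Lemma expresses the convexity of $f$ as a function of $y^n$.

\begin{lem}\label{lem:convex}
For $0<\eta<1$ and $z>0$,
$$
\frac{f(1)-f(\eta)}{1-\eta^n}\le\frac{f(1+z)-f(1)}{(1+z)^n-1}.
$$
\end{lem}

\pf Choose general $x_0,\ldots,x_n\in V$, regarded as sections on the $j$-th factor. They have no common zero, and $w_j(x_0)=0$. By Kodaira vanishing, the ring $\mathcal R=\bigoplus_lH^0(M,lk_0L)$ is Cohen--Macaulay. So it is a free module over $\mathbb C[x_0,\ldots,x_n]$. Let $H=H^0(M^{j-1},kL)$, and consider the graded submodule
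$$
\mathcal W=\bigoplus_lF_{w_j}^{k\tau}(H\otimes\mathcal R_l)\subseteq H\otimes\mathcal R .
$$
Since $w_j(x_0)=0$, the quotient $\mathcal W/x_0\mathcal W$ embeds in $H\otimes\mathcal R/x_0\mathcal R$. This is a free module over $\mathbb C[x_1,\ldots,x_n]$, with $O(\dim H)$ generators of bounded degree. Passing to the initial submodule, we see that
$$
h(l)=\dim\mathcal W_l-\dim\mathcal W_{l-1}
$$
is a sum of $O(\dim H)$ Hilbert functions of monomial ideals in $n$ variables, with bounded shifts.

The proportion of the monomials of degree $l$ which belong to a monomial ideal is a nondecreasing function of $l$. Indeed, take a uniformly distributed monomial $x^a$ of degree $l$, and multiply it by $x_i$ with probability $(a_i+1)/(l+n)$. The result is uniformly distributed in degree $l+1$. Hence, if $l\le l'$ are both comparable to $k$,
$$
\frac{h(l)}{l^{n-1}}\le\frac{h(l')}{l'^{\,n-1}}+O\Big(\frac{\dim H}k\Big).
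$$
Multiply by $(ll')^{n-1}$, sum over $\eta k<k_0l\le k<k_0l'\le(1+z)k$, and let $k\to\infty$. \qed

\bigskip

For $\sigma>0$, define
$$
\Psi_j=\max_{\tau\in\mathbb R}\big(\sigma\tau+\log P_j(\tau)\big)\ \ge0 .
$$

\begin{lem}\label{lem:remove}
Let $0<\eta<1$ and $\gamma=\sigma A/(\alpha j)$. If $\gamma\le\eta^n/2$, then
$$
\Psi_j\le\Psi_{j-1}+\frac{\sigma\eta\, b_j}{\alpha}+\frac{2\gamma}{\eta^n}.
$$
\end{lem}

\pf We may assume that $\Psi_j>0$. The maximum is then attained at some $\tau\in(0,A/\alpha]$, and we form $f$ with this value of $\tau$. The volume of $\sum_iy_iL_i-\tau w_j$ is a log-concave and symmetric function of $(y_1,\ldots,y_j)$. So it does not decrease when all the $y_i$ are replaced by their mean. Using this, and then the maximality of $\tau$, we get
$$
f(1+z)\le\Big(1+\frac zj\Big)^{jn}P_j\Big(\frac{\tau}{1+z/j}\Big)
\le\Big(1+\frac zj\Big)^{jn}e^{\gamma z}\,P_j(\tau).
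$$
Letting $z\to0$ in Lemma \ref{lem:convex}, we obtain $f(1)-f(\eta)\le(1-\eta^n)(1+\gamma/n)f(1)$. Therefore
$$
f(\eta)\ge(\eta^n-\gamma)P_j(\tau)\ge\eta^ne^{-2\gamma/\eta^n}P_j(\tau).
$$
On the other hand, we may take $\eta$ rational, by continuity, and apply Lemma \ref{lem:domination} and (\ref{eqn:range}) with degree $\eta k$ in the last factor. This gives
$$
f(\eta)\le\eta^nP_{j-1}(\tau-\eta b_j/\alpha).
$$
Compare the two bounds, take logarithms, and add $\sigma\tau$. \qed

\begin{prop}\label{prop:key}
Let $0<\delta'<\dss$. There is $\epsilon_0>0$ such that, for all large $m$, every nontrivial $\mathfrak S_m$-invariant valuation $w$ on $M^m$ whose centre meets the semistable locus satisfies
$$
P_w\big(A(w)/\delta'\big)\le e^{-\epsilon_0m}.
$$
\end{prop}

\pf Choose $\delta''\in(\delta',\dss)$, and let $4\beta=1/\delta'-1/\delta''$. Choose, in this order, numbers $\eta,\vartheta,\epsilon\in(0,1/2)$ such that
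$$
\frac\eta\alpha\le\beta,\qquad \frac{4\vartheta}{\alpha\eta^n}\le\beta,\qquad
\frac{2\epsilon}{\alpha}\le\frac{\eta^n}2,\qquad\frac{\epsilon}{4\alpha^2\vartheta}\le\beta .
$$
Set $\sigma=\epsilon m/A$ and $r=\lfloor\vartheta m\rfloor$. For $j>m-r$ we have $\gamma\le2\epsilon/\alpha$. So we may apply Lemma \ref{lem:remove} to the last $r$ factors, and we find
\begin{equation}\label{eqn:removed}
\Psi_m\le\Psi_{m-r}+\frac{\epsilon m\eta}{\alpha}+\frac{4\epsilon r}{\alpha\eta^n}\le\Psi_{m-r}+2\beta\epsilon m .
\end{equation}

For $j\le m-r$, let $X_j$ be independent random variables, with $X_j$ uniformly distributed on the list of numbers $\phi_i/k$ attached to the $j$-th factor. Iterating Lemma \ref{lem:domination}, we obtain
$$
d_k^{-(m-r)}\dim F_{w_{m-r}}^{k\tau}H^0(M^{m-r},kL)\le\mathrm{Prob}\Big(\sum_jX_j\ge\tau\Big)
\le e^{-\sigma\tau}\prod_j\mathbb E\,e^{\sigma X_j}.
$$
By (\ref{eqn:range}), $0\le X_j\le b_j/\alpha$. If $m$ and $k$ are large, Lemma \ref{lem:mean} gives $\mathbb E X_j\le b_j/\delta''$. Hoeffding's lemma \cite{h} then yields
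$$
\log\mathbb E\,e^{\sigma X_j}\le\frac{\sigma b_j}{\delta''}+\frac{\sigma^2b_j^2}{8\alpha^2}.
$$
By Lemma \ref{lem:increasing}, $b_j\le A/r$ for $j\le m-r$, so that $\sum_{j\le m-r}b_j^2\le A^2/r$. Letting $k\to\infty$, and using $r\ge\vartheta m/2$, we conclude that
$$
\Psi_{m-r}\le\frac{\epsilon m}{\delta''}+\frac{\epsilon^2m^2}{8\alpha^2r}\le\epsilon m\Big(\frac1{\delta''}+\beta\Big).
$$
Together with (\ref{eqn:removed}), this gives $\log P_w(A/\delta')\le\Psi_m-\epsilon m/\delta'\le-\beta\epsilon m$. \qed

\section{Almost destabilizing valuations of a K\"ahler--Einstein manifold.}

\begin{prop}\label{prop:gap}
If $M$ is K\"ahler--Einstein and $\tilde G=\mathrm{Aut}^0(M)$, then $\dss>1$.
\end{prop}

\pf By Matsushima's theorem, we may assume that $G$ preserves the Einstein metric. Let $dV$ be the volume form of this metric, normalized to have mass one. We regard it also as a Hermitian metric $|\cdot|$ on $L$. For a probability measure $\rho$, set
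$$
\Ent(\rho)=\int\log\frac{d\rho}{dV}\,d\rho,\qquad
E^*(\rho)=\sup_\varphi\Big(E(\varphi)-\int\varphi\,d\rho\Big).
$$
Here $|\cdot|^2e^{-\varphi}$ runs over the semipositive metrics on $L$, and $E$ is the Monge--Amp\`ere energy, normalized by $E(c)=c$ on constants.

If $\rho$ is smooth and positive, then $\mathcal M(\rho)=\Ent(\rho)-E^*(\rho)$ is the Mabuchi energy of the K\"ahler metric whose volume form is $\rho$, and $E^*(\rho)$ is comparable to its $J$-functional \cite{bbegz}. The functional $\mathcal M$ is nonnegative and $\tilde G$-invariant, and it is coercive modulo $\tilde G$ \cite{dr}. This means that $\inf_{\gamma\in\tilde G}J(\gamma_*\rho)\le C(\mathcal M(\rho)+1)$. So there is a constant $C_1$ such that, for every such $\rho$, some $\gamma\in\tilde G$ satisfies
\begin{equation}\label{eqn:coercive}
\Ent(\gamma_*\rho)=\mathcal M(\rho)+E^*(\gamma_*\rho)\le C_1\big(\mathcal M(\rho)+1\big).
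\end{equation}
Let $c=1/(4C_1)$. Suppose that $u=\ord_F$ satisfies $A(u)\le(1+c)S(u)$, and write $A=A(u)$. We shall prove that the centre $W$ of $u$ is null, so that $\dss\ge1+c$.

Take coordinates near a general point of $F=\{z_1=0\}$ on a smooth model. Let $\rho_t$ be the normalized restriction of $dV$ to the image of the polydisc
$$
|z_1|^2\le e^{-t},\qquad|z_2|,\ldots,|z_n|\le1 .
$$
The pull-back of $dV$ vanishes like $|z_1|^{2A-2}$, so $\Ent(\rho_t)=At+O(1)$. Let $\{s_i\}$ be a basis of $V_k$ adapted to $u$, and set
$$
\varphi_t=\frac1k\log\sum_ie^{t\,u(s_i)}|s_i|^2 .
$$
These functions are bounded above on the support of $\rho_t$, uniformly in $t$. The slope at infinity of $E(\varphi_t)$ is the non-archimedean energy of the test configuration generated by $F_u^\bullet V_k$ \cite{bhj}, and this tends to $S(u)$ as $k\to\infty$ \cite{bj}, \cite{bbj}. Since $A-S(u)\le cA$, fixing a large $k$ gives
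$$
\mathcal M(\rho_t)\le At-E(\varphi_t)+O(1)\le2cAt+O(1).
$$
We replace each $\rho_t$ by a smooth positive probability measure, with uniformly bounded density and close enough to it in $L^2$. This affects none of our estimates.

Let $\gamma_t$ be given by (\ref{eqn:coercive}), and write $\gamma_t^*dV=J_t\,dV$. Then
\begin{equation}\label{eqn:jacobian}
\int\log J_t\,d\rho_t=\Ent(\rho_t)-\Ent(\gamma_{t*}\rho_t)\ge\frac{At}2-O(1).
\end{equation}
For $s\in V$ we have $|\gamma_ts|^2\circ\gamma_t=J_t^{k_0}|s|^2$. Let $\|\cdot\|$ be the $L^2$ norm on $V$. If $s_t\in V$ are unit vectors with $\|\gamma_ts_t\|\le1$, then (\ref{eqn:jacobian}) implies that
$$
\int\log|s_t|^2d\rho_t\le O(1)-k_0\int\log J_t\,d\rho_t\longrightarrow-\infty .
$$
Any limit $s$ of the $s_t$ must then have $u(s)>0$. For otherwise $s$ would not vanish identically on $F$, and the sub-mean value inequality in $z_1$ would bound these integrals from below. So $s$ vanishes on $W$.

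Write $\gamma_t=\kappa_t'\exp(\xi_t)\kappa_t$, where $\kappa_t,\kappa_t'\in G$ and $i\xi_t$ lies in the Lie algebra of a fixed maximal torus. Let $V^-$ be the sum of the weight spaces of $V$ on which $\xi_t\le0$. Along a subsequence, $V^-$ is constant and $\kappa_t\to\kappa$. Since $\gamma_t$ does not increase norms on $\kappa_t^{-1}V^-$, all the sections in $\kappa^{-1}V^-$ vanish on $W$. Hence the vectors of $V^*$ over $\kappa W$ involve only weights which are strictly negative on $\xi_t$. A one-parameter subgroup whose direction is close to $-\xi_t$ contracts all of them to zero. So $\kappa W$ is null, and therefore so is $W$. \qed

\section{The stability threshold of the quotient.}

We now prove Theorem \ref{thm:threshold}. We have seen in section 3 that $Y=Y_m$ is a klt Fano variety.

\bigskip
\noindent\textit{The lower bound.} Fix $0<\delta'<\dss$ and $0<\epsilon<1/e$. Let $v$ be a nontrivial $\mathfrak S_m$-invariant valuation on $Y$, and set $t=(1-\epsilon)S(v)$. By log-concavity, $P_v(\tau)\le P_v(t)^{\tau/t}$ for $\tau\ge t$. If $P_v(t)\le1/e$, integration gives $S(v)\le t+tP_v(t)$. So $P_v(t)\ge\epsilon$ in every case. By Fujita approximation, there is a divisible $k$ such that the linear series $\mathcal U=F_v^{kt}R_k$ on $Y$ has moving self-intersection at least $\frac\epsilon2k^NL_Y^N$. Its base ideal $\mathfrak b$ on $M^m$ is $\mathfrak S_m$-invariant.

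Consider the closed $\tilde G$-invariant subsets of the semistable locus which map onto the centre of $v$. Since $\pi$ is a good quotient, this family is stable under intersection, and so it has a smallest member. That member is irreducible and $\mathfrak S_m$-invariant. Let $\zeta$ be its generic point. The centre of the valuation $\tilde v$ of Lemma \ref{lem:lift} contains $\zeta$, so $\mathrm{lct}_\zeta(\mathfrak b)\le A(v)/(kt)$. By Lemma \ref{lem:tie}, there is an $\mathfrak S_m$-invariant valuation $w$ on $M^m$, whose centre meets the semistable locus, such that
$$
w(\mathfrak b)\ge k\tau,\qquad\text{where }\ \tau=t\,A(w)/A(v).
$$

Pass to a smooth model of $M^m$ on which $\mathfrak b$ is principal and $w$ is a divisor. Let $k\Lambda$ be the moving part of $\mathcal U$ there. Then $\Lambda$ is nef, and $L-\tau w-\Lambda$ is effective. The moving intersection of $N$ general members of $\mathcal U$ consists of closures of free orbits, each of degree at least one for $L$. Hence $\Lambda^N\cdot L^g\ge\frac\epsilon2L_Y^N$, and
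$$
\vol\Big(\big(1+\tfrac1m\big)L-\tau w\Big)\ge\Big(\Lambda+\tfrac1mL\Big)^{mn}\ge m^{-g}\,\frac\epsilon2\,L_Y^N .
$$
The volume of $L$ on $M^m$ is $(mn)!\,(L^n/n!)^m$, and $(mn)!/N!\le(mn)^g$. So Lemma \ref{lem:volume} gives
$$
P_w\Big(\frac\tau{1+1/m}\Big)\ge e^{-o(m)},
$$
where $o(m)$ does not depend on $v$. By Proposition \ref{prop:key}, if $m$ is large we must have $\tau/(1+1/m)<A(w)/\delta'$. That is,
$$
\frac{A(v)}{S(v)}>\frac{1-\epsilon}{1+1/m}\,\delta'
$$
for all such $v$. Therefore $\liminf\dsym(Y_m)\ge\dss$.

\bigskip
\noindent\textit{The upper bound.} Let $u$ be a nontrivial valuation on $M$ whose centre $W$ is not null. Write $m=q+r$. Let $\Sigma\subseteq M^q$ be a very general complete intersection of $g$ members of $|k_0L|$. By Lemma \ref{lem:general}, the generic point of $\Sigma\times W^r$ lies in $U_m$. Since $\Sigma$ is generically transverse to the orbits, the rational map from $\Sigma\times M^r$ to $Y$ is \'etale at that point.

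Let $v'$ be the product valuation on $\Sigma\times M^r$ which is trivial on $\Sigma$ and equals $u$ on each of the other factors. Let $v$ be its restriction to $Y$. Then $A(v)=A(v')=rA(u)$. Moreover, $R_k$ embeds in $H^0(\Sigma,kL)\otimes V_k^{\otimes r}$, and $v$ is induced by the tensor product filtration.

Fix $\epsilon>0$, and let $t=r(S(u)-\epsilon)$. The jumps of $F_u^\bullet V_k$, divided by $k$, are uniformly bounded, and their mean tends to $S(u)$. By Hoeffding's inequality, there is $c>0$, independent of $r$, such that for large $k$
$$
\dim\big(R_k/F_v^{kt}R_k\big)\le h^0(\Sigma,kL)\,d_k^{\,r}\,e^{-cr}.
$$
Let $k\to\infty$. By Lemma \ref{lem:volume}, $1-P_v(t)\le e^{-cr+o(m)}$. Hence $S(v)\ge(1-o(1))\,r(S(u)-\epsilon)$, and so $\limsup\delta(Y_m)\le A(u)/S(u)$. Taking the infimum over $u$ proves the upper bound.

\bigskip

The remaining assertions of Theorem \ref{thm:threshold} follow from i) and ii). Theorem \ref{thm:main}, and with it Corollary \ref{cor:homog}, follows from Theorem \ref{thm:threshold}, Proposition \ref{prop:gap} and i).

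Finally, we prove Corollary \ref{cor:converse}. The first assertion holds because $\dss\ge\delta(M)$. Suppose that $G$ is semisimple. The linear span of an invariant subvariety is then a representation on which the weights of every one-parameter subgroup add up to zero. So an invariant subvariety is never null. If $\delta(M)<1$, then ii) gives $\dss=\delta(M)$, and Theorem \ref{thm:threshold} applies.

\begin{thebibliography}{99}

\bibitem{bbegz} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \textit{K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019).

\bibitem{bbj} R. Berman, S. Boucksom, M. Jonsson, \textit{A variational approach to the Yau--Tian--Donaldson conjecture}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem{bj} H. Blum, M. Jonsson, \textit{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020).

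\bibitem{bhj} S. Boucksom, T. Hisamoto, M. Jonsson, \textit{Uniform K-stability and asymptotics of energy functionals in K\"ahler geometry}, J. Eur. Math. Soc. \textbf{21} (2019).

\bibitem{bglm} L. Braun, D. Greb, K. Langlois, J. Moraga, \textit{Reductive quotients of klt singularities}, Invent. Math. \textbf{237} (2024).

\bibitem{dr} T. Darvas, Y. Rubinstein, \textit{Tian's properness conjectures and Finsler geometry of the space of K\"ahler metrics}, J. Amer. Math. Soc. \textbf{30} (2017).

\bibitem{f} K. Fujita, \textit{A valuative criterion for uniform K-stability of $\mathbb Q$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019).

\bibitem{fut} A. Futaki, \textit{The Ricci curvature of symplectic quotients of Fano manifolds}, T\^ohoku Math. J. \textbf{39} (1987).

\bibitem{gs} V. Guillemin, S. Sternberg, \textit{Geometric quantization and multiplicities of group representations}, Invent. Math. \textbf{67} (1982).

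\bibitem{hk} B. Hall, W. Kirwin, \textit{Unitarity in ``quantization commutes with reduction''}, Comm. Math. Phys. \textbf{275} (2007).

\bibitem{h} W. Hoeffding, \textit{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963).

\bibitem{km} J. Koll\'ar, S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{laz} R. Lazarsfeld, \textit{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{li} C. Li, \textit{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017).

\bibitem{lx} Y. Liu, C. Xu, \textit{K-stability of cubic threefolds}, Duke Math. J. \textbf{168} (2019).

\bibitem{lxz} Y. Liu, C. Xu, Z. Zhuang, \textit{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022).

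\bibitem{mz} X. Ma, W. Zhang, \textit{Bergman kernels and symplectic reduction}, Ast\'erisque \textbf{318} (2008).

\bibitem{mfk} D. Mumford, J. Fogarty, F. Kirwan, \textit{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem{p} R. Paoletti, \textit{The Szeg\"o kernel of a symplectic quotient}, Adv. Math. \textbf{197} (2005).

\bibitem{sj} R. Sjamaar, \textit{Holomorphic slices, symplectic reduction and multiplicities of representations}, Ann. of Math. \textbf{141} (1995).

\bibitem{s} H. S\"u\ss, \textit{K\"ahler--Einstein metrics on symmetric Fano $T$-varieties}, Adv. Math. \textbf{246} (2013).

\bibitem{t} G. Tian, \textit{On Calabi's conjecture for complex surfaces with positive first Chern class}, Invent. Math. \textbf{101} (1990).

\bibitem{z1} Z. Zhuang, \textit{Product theorem for K-stability}, Adv. Math. \textbf{371} (2020).

\bibitem{z2} Z. Zhuang, \textit{Optimal destabilizing centers and equivariant K-stability}, Invent. Math. \textbf{226} (2021).

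\bibitem{r2} \textit{K-stability of moduli spaces of rank-two bundles over curves}, preprint, arXiv:2612.49442.

\end{thebibliography}
\end{document}
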